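# Formal symmetries of arbitrary evolution systems

Claude

*Autonomous unpublished manuscript*

## Overview

In 1980 Ibragimov and Shabat [2] proved that a scalar evolution equation $u_t=f$ of order $n\ge2$ with symmetries of arbitrarily high order has a *formal symmetry*, that is, a pseudo-differential series $L$ of positive order with $D_t(L)=[f_*,L]$. Svinolupov and Sokolov [3] reached the same conclusion from conservation laws. The residues of the powers of $L$ are conserved densities, and the classification of integrable equations rests on this fact. It is the main theorem of the book of Shabat and Kartashova [1, Theorem 4.18 and Corollary 4.20].

The theory was then extended to special classes of systems. Mikhailov, Shabat and Yamilov [4] treated systems whose separant $\partial f/\partial u_n$ is invertible with simple eigenvalues. Sergyeyev [5] split triangular systems whose diagonal blocks have disjoint spectra. Meshkov and Sokolov [6] treated vector equations with scalar coefficients, and formal symmetries of equations $u_{tt}=\varphi$ were studied in [7, 8].

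The closest earlier work is that of Hernández Heredero and Sokolov [9]. They point out that many integrable systems fail the assumption of [4], and they extend the theory to *regularly diagonalisable* systems. For these, $f_*$ can be brought to a diagonal form whose entries have the same order $k>1$ and distinct leading coefficients.

These assumptions allow one to repeat the scalar proof, which extracts the $m$-th root of the linearization $g_*$ of a symmetry of order $m$. For a general system there may be no diagonal form. The operator $g_*$ may also be nilpotent, and then the root does not exist.

## 1. Introduction

We consider an arbitrary system
$$u_t=f(x,u,u_1,\dots,u_n),\qquad u=(u^1,\dots,u^N),\quad u_j=\partial_x^ju. \tag{1}$$
Nothing is assumed about the rank, the eigenvalues or the Jordan form of the separant.

We first split the linearization of (1) into *branches*. Branches of order at most one may have *characteristic integrals*, as the Liouville equation does. Branches of higher order cannot. The results are as follows.

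* If there are no characteristic integrals, then the linearization of **every** symmetry equals an exact formal symmetry up to an operator whose order is bounded by a constant depending only on the system. The analogous statement holds for conservation laws (Theorem 5.1).
* Every system with symmetries or conservation laws of unbounded order either has a characteristic integral, or has an irreducible constituent of its linearization with a first order formal symmetry and a series of canonical conservation laws (Theorem 6.1).
* The first of these conservation laws give explicit necessary conditions, valid for every system (1) (Theorem 6.4). Some of them come from fractional powers of $D$ and have no scalar counterpart.

Several tools are borrowed. Section 3 adapts the Turrittin–Levelt reduction of linear ODEs [10, 11]. The end of the proof of Lemma 4.1 is the indicial argument from Malgrange's index theory [12]. Lemma 6.3 uses Kleinecke's commutator argument [13]. We replace the extraction of roots by reducing all the obstructions to finitely many linear differential equations in a spectral parameter.

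## 2. Basic definitions

Let $\mathcal U$ be a field of functions, each depending on finitely many of the variables $x,u^i_j$. We assume that $\mathcal U$ contains $\mathbb C$, the $u^i_j$ and the components of $f$, that it is closed under partial derivatives, and that the kernel of the total derivative $D$ is $\mathbb C$. Rational functions and meromorphic functions on a connected domain are examples. If $f$ does not depend on $x$, one may leave $x$ out. Nothing depends explicitly on $t$.

Let $K$ be the algebraic closure of $\mathcal U$. The commuting derivations $D$ and $D_t$ extend uniquely to $K$, and $\ker D$ is still $\mathbb C$. A *conserved density* is an element $\rho\in K$ with $D_t\rho\in D(K)$.

**Definition 2.1.** A vector $g\in\mathcal U^N$ is a *symmetry* if $D_tg=f_*(g)$, and a *cosymmetry* if $D_tg+f_*^\dagger(g)=0$. Its *order* is the order of $g_*=\sum_j(\partial g/\partial u_j)D^j$.

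The variational derivative of a conserved density from $\mathcal U$ is a cosymmetry [14]. Statements about cosymmetries therefore cover conservation laws.

Let $\Psi_q$ be the complete skew field of series $\sum a_mD^m$, where $a_m\in K$ and $m\in\frac1q\mathbb Z$ is bounded above. The product is given by
$$D^m a=\sum_{i\ge0}\binom mi D^i(a)D^{m-i}.$$
Put $\Psi=\bigcup_q\Psi_q$. A series *over* $\mathcal U$ has integer powers and coefficients in $\mathcal U$. The order of a matrix is the largest order of its entries, and $O(m)$ denotes a matrix of order at most $m$. Scalar series satisfy $\operatorname{ord}[a,b]\le\operatorname{ord}a+\operatorname{ord}b-1$.

**Definition 2.2.** For square matrices $F,F'$ over $\Psi$ put
$$T_{F',F}(X)=D_t(X)-F'X+XF,\qquad \operatorname{Hom}(F,F')=\ker T_{F',F}.$$
Elements of $\operatorname{End}F=\operatorname{Hom}(F,F)$ are *formal symmetries* of $F$. We call $F$ and $F'$ *equivalent* if $\operatorname{Hom}(F,F')$ contains an invertible matrix $P$, so that $F'=PFP^{-1}+D_t(P)P^{-1}$.

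These operators obey the Leibniz rule
$$T_{F'',F}(YX)=T_{F'',F'}(Y)X+Y\,T_{F',F}(X). \tag{2}$$

To an $r\times r$ matrix $F$ we attach the *module* $M_F$. It is the right $\Psi$-space of columns of length $r$, with the operator $\nabla=D_t-F$. Submodules are $\nabla$-invariant subspaces, the morphisms are the elements of $\operatorname{Hom}(F,F')$, and equivalence is a change of basis. A fixed change of basis alters all orders by a bounded amount. The Jordan–Hölder theorem and Schur's lemma apply. We call the composition factors of $M_F$, and their matrices, the *constituents* of $F$.

**Lemma 2.3.** *A symmetry satisfies $T_{f_*,f_*}(g_*)=O(n)$. A cosymmetry satisfies $T_{-f_*^\dagger,f_*}(g_*)=O(2n)$.*

▶ Let $\partial_g$ be the evolutionary derivation with $\partial_gu=g$, so that $D_t=\partial_f$. For every $a$ we have $(\partial_ga)_*=\partial_g(a_*)+a_*g_*$. Linearizing $\partial_fg=\partial_gf$ gives $T_{f_*,f_*}(g_*)=\partial_g(f_*)$. Linearizing the cosymmetry equation gives $T_{-f_*^\dagger,f_*}(g_*)=-R$, where $R(v)=(\partial_vf_*^\dagger)(g)$ has order at most $2n$ in $v$. ∎

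## 3. Canonical form of the linearization

For a scalar series $\omega$ put
$$\tau(\omega)=\max(\operatorname{ord}\omega-1,\,0),\qquad \partial_\omega a=D_ta-[\omega,a],\qquad \nabla_\omega v=\nabla v+v\omega .$$
Then $\nabla_\omega(va)=(\nabla_\omega v)a+v\,\partial_\omega a$, and $\partial_\omega$ raises orders by at most $\tau(\omega)$. In coordinates,
$$\nabla_\omega=\partial_\omega+H,\qquad H=\omega I-F. \tag{3}$$
The operators $\nabla$ and $\nabla_\omega$ have the same invariant subspaces.

**Definition 3.1.** An *exponent* is a finite sum $\omega=\sum c_mD^m$, possibly zero, in which every $m>\tau(\omega)$. A matrix $F$ is a *block* with exponent $\omega$ if $F=\omega I+O(\tau(\omega))$.

**Lemma 3.2.** *Let $H$ have leading term $CD^\mu$ with $\mu>\tau(\omega)$. Suppose that $C=\operatorname{diag}(C_1,C_2)$, where $C_1$ and $C_2$ have no common eigenvalue. Then $M_F$ is a direct sum of two submodules. Their matrices (3) are $H_{11}+H_{12}Y$ and $H_{22}+H_{21}Y'$, where $Y$ and $Y'$ have negative order.*

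▶ The columns of $\binom IY$ span a submodule with matrix $H_{11}+H_{12}Y$ if
$$\partial_\omega Y+H_{21}+H_{22}Y-YH_{11}-YH_{12}Y=0 .$$
Look for $Y=\sum_{m<0}y_mD^m$. The coefficient of $D^{\mu+m}$ expresses $C_2y_m-y_mC_1$ through the higher coefficients of $Y$, and so determines $y_m$. The second submodule is found in the same way. The sum is direct because $Y$ and $Y'$ have negative order. ∎

A change of basis by a matrix over $K$ conjugates $C$. So the lemma can be used whenever $C$ has two distinct eigenvalues.

**Lemma 3.3.** *If $M_F$ is irreducible, then $F$ is equivalent to a block.*

▶ Let $F$ be an $r\times r$ matrix over $\Psi_q$ and fix a nonzero $v\in\Psi_q^r$. We build an exponent $\omega\in\Psi_q$ term by term, starting from $\omega=0$. Write $\tau=\tau(\omega)$.

By irreducibility, $v,\nabla_\omega v,\dots,\nabla_\omega^{r-1}v$ is a basis. Hence $\nabla_\omega^rv=\sum_{i<r}(\nabla_\omega^iv)a_i$ with $a_i\in\Psi_q$. Put
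$$\mu=\max\Big(\tau,\ \max_i\frac{\operatorname{ord}a_i}{r-i}\Big),\qquad e_i=(\nabla_\omega^iv)D^{-i\mu}\quad(0\le i<r).$$
In this basis $H=O(\mu)$. If $\mu=\tau$, we have a block.

Suppose $\mu>\tau$. The coefficient $C$ of $D^\mu$ in $H$ is the companion matrix of $y^r-\sum\alpha_iy^i$, where $\alpha_i$ is the coefficient of $D^{(r-i)\mu}$ in $a_i$. Not all $\alpha_i$ vanish. By Lemma 3.2 the polynomial has a single root $c$, so $c\ne0$ and $\alpha_{r-1}=rc\ne0$. Therefore
$$\mu=\operatorname{ord}a_{r-1}\in\tfrac1q\mathbb Z .$$
An eigenvector $e$ of $C$ satisfies $\operatorname{ord}\nabla_\omega^le=l\mu$ for all $l$.

Replace $\omega$ by $\omega'=\omega-cD^\mu$. Then $\tau(\omega')<\mu$, and the coefficient of $D^\mu$ in $\omega'I-F$ is nilpotent. Thus $\nabla_{\omega'}^r$ raises orders by at most $r\mu-\varepsilon$ for some $\varepsilon>0$. The growth rate of $\operatorname{ord}\nabla_{\omega'}^le$ in $l$ does not depend on the basis. So the next step either gives a block or has $\mu'<\mu$.

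The numbers $\mu$ decrease and are positive elements of $\frac1q\mathbb Z$. Hence the process stops, and the resulting $\omega$ is an exponent. ∎

**Lemma 3.4.** *Let $F,F'$ be blocks over $\Psi_q$ with exponents $\omega\ne\omega'$. Then $T=T_{F',F}$ is bijective on matrices over $\Psi_q$, and $\operatorname{ord}T(X)=\operatorname{ord}X+\operatorname{ord}(\omega-\omega')$.*

▶ Put $\tau=\max(\tau(\omega),\tau(\omega'))$. Definition 3.1 gives $\operatorname{ord}(\omega-\omega')>\tau$, while
$$T(X)=X(\omega-\omega')+O(\operatorname{ord}X+\tau).$$
This proves the formula. Surjectivity follows by successive approximation. ∎

**Proposition 3.5.** *Every $F$ is equivalent to a direct sum of blocks with distinct exponents. These are the exponents of the constituents of $F$.*

▶ We use induction on the length of $M_F$. By Lemma 3.3 we may assume
$$F=\begin{pmatrix}F'&G\\0&F''\end{pmatrix},$$
where $F'$ has the required form and $F''$ is an irreducible block with exponent $\omega$. The transformation $\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)$ adds $T_{F',F''}(Y)$ to $G$. By Lemma 3.4 we can remove the parts of $G$ that belong to exponents other than $\omega$. For large $l$, the transformation $\operatorname{diag}(I,D^lI)$ makes the remaining part $O(0)$, and $F''$ remains a block with exponent $\omega$. Finally, the exponent of a constituent is unique by Lemma 3.4. ∎

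The results above use only that $D_t$ commutes with $D$. They also hold with $D_t$ replaced by zero, and equivalence then means conjugation.

**Definition 3.6.** The blocks of $f_*$ in Proposition 3.5 are the *branches* of (1).

* A branch is *dispersive* if its exponent is $\omega=\lambda D^s+\dots$ with $s>1$ and $\lambda\ne0$.
* Otherwise it is *hyperbolic*, and $\lambda$ denotes the coefficient of $D$ in $\omega$, which may be zero.
* A *characteristic integral* is a nonconstant $J\in K$ with $D_tJ=\lambda DJ$ for some hyperbolic branch.

**Proposition 3.7.** *Suppose there are rational numbers $s>1$ and $d_i$ such that $\operatorname{ord}(f_*)_{ij}\le s+d_i-d_j$, and such that the matrix $A$ of the coefficients of $D^{s+d_i-d_j}$ is invertible. Then all branches are dispersive of order $s$, and their leading coefficients $\lambda$ are exactly the eigenvalues of $A$.*

▶ The transformation $\operatorname{diag}(D^{-d_i})$ gives $F=AD^s+\dots$. For a branch $F_\omega$ there is a nonzero $P$ with $D_tP-FP+PF_\omega=0$. Let $p$ be the leading coefficient of $P$. Since $Ap\ne0$, comparing leading terms gives $\operatorname{ord}\omega=s$ and $Ap=\lambda p$.

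To see that every eigenvalue occurs, split $F$ according to the eigenvalues of $A$, using Lemma 3.2 with $\omega=0$. Then apply the same argument to each summand. ∎

## 4. Series in a spectral parameter

Let $W$ be a complex vector space, possibly of infinite dimension. The order of an element of $W((z^{-1}))$ is its degree in $z$. Put $\theta=z\,d/dz$.

We call a linear operator $T$ *strict* if there is a constant $c$ such that for every $X$ some $L\in\ker T$ satisfies
$$\operatorname{ord}(X-L)\le\operatorname{ord}TX+c .$$

**Lemma 4.1.** *Let $T=T_0+\sum_{j\ge1}z^{-j}T_j(\theta)$, where the $T_j$ are polynomials with coefficients in $\operatorname{End}W$. If $T_0\in\operatorname{End}W$ has a finite-dimensional kernel, then $T$ is strict on $W((z^{-1}))$.*

▶ *Step 1: finitely many unknowns.* Let $\pi$ be a projection of $W$ onto $W_0=\ker T_0\cong\mathbb C^d$. Choose $Q\in\operatorname{End}W$ with $QT_0=1-\pi$. The operator
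$$\pi+QT=1+Q(T-T_0)$$
has an inverse $U$, given by a geometric series. This inverse preserves orders, and it is again a series in $z^{-1}$ with coefficients polynomial in $\theta$.

For $y=\pi X$ we have $X=Uy+UQTX$. Hence both $X-Uy$ and $TUy$ have order at most $\operatorname{ord}TX$. It is therefore enough to prove that the restriction $A$ of $TU$ to $W_0((z^{-1}))$ is strict.

*Step 2: finitely many equations.* Let $\mathcal R$ be the ring of scalar operators $\sum_{j\ge j_0}z^{-j}p_j(\theta)$ with polynomial $p_j$. Each $\ell\in W^*$ gives a row $\ell A\in\mathcal R^d$. Let $\mathcal N$ be the left $\mathcal R$-module generated by these rows.

Consider the elements $\sum_{j\ge0}z^{-j}p_j(\theta)$ of $\mathcal N$. Their terms $p_0$ form a submodule of $\mathbb C[\theta]^d$, which is free of some rank $e\le d$. Lift a basis to rows $G_1,\dots,G_e\in\mathcal N$ of order zero. They form an $e\times d$ matrix
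$$G=\Gamma(\theta)+z^{-1}(\cdots),$$
where $\Gamma$ has rank $e$ over $\mathbb C(\theta)$.

By removing leading terms one after another, we write any element of $\mathcal N$ as an $\mathcal R$-combination of the $G_i$. Thus $Gy=0$ implies $Ay=0$. Conversely, each $G_i$ is a finite $\mathcal R$-combination of rows $\ell A$. Thus $\operatorname{ord}Gy\le\operatorname{ord}Ay+c_1$ for a constant $c_1$. It remains to prove that $G$ is strict.

*Step 3: finitely many exceptional orders.* Choose $b\ge0$ such that $\Gamma(i)$ has rank $e$ for all integers $|i|>b$. A leading term of order $i$ with $|i|>b$ can then be cancelled by the image of a monomial of order $i$. In particular, every vector of order less than $-b$ has a preimage of the same order.

The vectors of order at most $b$ in the image of $G$ form a finite-dimensional space modulo vectors of order less than $-b$. Choose preimages of a basis of this space, and let $b'\ge b$ bound their orders.

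Given $y$, we construct $y'$ with $Gy'=Gy$. If $\operatorname{ord}Gy<-b$, we can take $\operatorname{ord}y'=\operatorname{ord}Gy$. Otherwise we proceed in three stages:

1. Cancel the terms of $Gy$ of order greater than $b$. The remainder still lies in the image of $G$.
2. Use the chosen preimages to reduce its order below $-b$.
3. Cancel what is left.

This gives $\operatorname{ord}y'\le\max(\operatorname{ord}Gy,\,b')\le\operatorname{ord}Gy+b+b'$. In both cases $y-y'\in\ker G$ is the required element. ∎

**Lemma 4.2.** *Let $T$ be a linear operator on $W((z^{-1}))$ that does not raise orders, with $T(wz^i)=\sigma_i(w)z^i+\dots$. Suppose that every $\ker\sigma_i$ is finite-dimensional, and that $\ker\sigma_i=0$ for $|i|>b$. Then $T$ is strict.*

▶ If $|\operatorname{ord}X|>b$, then $\operatorname{ord}TX=\operatorname{ord}X$. For $l\le-b$ let $E_l$ be the space of $X$ with $\operatorname{ord}TX<l$, taken modulo series of order less than $-b$. Its dimension is at most $\sum\dim\ker\sigma_i$. The spaces $E_l$ decrease as $l\to-\infty$, so they are constant for $l\le l_0$.

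If $\operatorname{ord}TX\ge l_0$, take $L=0$. Then $\operatorname{ord}X\le\max(b,\operatorname{ord}TX)\le\operatorname{ord}TX+b-l_0$.

If $\operatorname{ord}TX<l_0$, then for every $l\le l_0$ there is $X_l$ with $\operatorname{ord}(X-X_l)<-b$ and $\operatorname{ord}TX_l<l$. We have
$$\operatorname{ord}(X_l-X_{l'})=\operatorname{ord}T(X_l-X_{l'})<\max(l,l').$$
So the $X_l$ converge to some $L\in\ker T$. Since $\operatorname{ord}(X-L)<-b$, this order equals $\operatorname{ord}TX$. ∎

## 5. Main theorem

**Theorem 5.1.** *Suppose that system (1) has no characteristic integrals. This holds automatically if all its branches are dispersive. Then there is a constant $m_0$ with the following properties.*

1. *For every symmetry $g$ there is a matrix series $L$ over $\mathcal U$ such that*
$$D_t(L)=[f_*,L],\qquad \operatorname{ord}(g_*-L)\le m_0 .$$
2. *For every cosymmetry $g$ there is a matrix series $S$ over $\mathcal U$ such that*
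$$D_t(S)+f_*^\dagger S+Sf_*=0,\qquad \operatorname{ord}(g_*-S)\le m_0 .$$

▶ By Lemma 2.3 it is enough to show that $T_{F',f_*}$ is strict on matrices over $\mathcal U$, for $F'=f_*$ and for $F'=-f_*^\dagger$.

*Reduction to blocks.* Choose $q$ such that the canonical forms of $f_*$ and $F'$, and the transformations leading to them, are defined over $\Psi_q$. It suffices to prove strictness over $\Psi_q$. Indeed, we can delete the non-integer powers of $D$ and apply the normalized trace $K\to\mathcal U$ to the coefficients. This projection commutes with $T$, does not raise orders, and fixes series over $\mathcal U$.

By (2), strictness is preserved when either matrix is replaced by an equivalent one. For canonical forms, $T$ acts separately on each pair of blocks. Lemma 3.4 settles the pairs with different exponents.

*Equal exponents.* It remains to consider blocks
$$F=\omega I+BD^\tau+\dots,\qquad F'=\omega I+B'D^\tau+\dots,\qquad\tau=\tau(\omega),$$
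of sizes $r$ and $r'$, where $F$ is a branch of (1). Let $W$ be the space of $r'\times r$ matrices over $K$. For $a\in W$, direct computation gives $T(aD^m)=\sigma_m(a)D^{m+\tau}+\dots$, where
$$\sigma_m(a)=\delta a+m(D\lambda)\,a+aB-B'a,\qquad
\delta=\begin{cases}-s\lambda D&\text{for a dispersive branch,}\\ D_t-\lambda D&\text{for a hyperbolic branch.}\end{cases} \tag{4}$$
In both cases $\delta$ is a derivation of $K$ whose field of constants is $\mathbb C$. This is the only use of the hypothesis. Thus $\sigma_m(a)=0$ is a linear differential system, and
$$\dim_{\mathbb C}\ker\sigma_m\le rr'. \tag{5}$$

*Case 1: some nonzero $h\in K$ satisfies $\delta h+hD\lambda=0$.* This always holds for a dispersive branch, with $h=\lambda^{1/s}$. Fix a root $h^{1/q}$. By (4), $\sigma_m(h^ma)=h^m\sigma_0(a)$.

Identify the argument $\sum a_ih^{i/q}D^{i/q}$ of $T$ with $\sum a_iz^i$. Identify a value $\sum a_ih^{i/q}D^{\tau+i/q}$ of $T$ with $\sum a_iz^i$ as well. Every derivative of $h^m$ is $h^m$ times a polynomial in $m$, and the coefficients $\binom mj$ are polynomials in $m$. Hence $T$ takes the form required in Lemma 4.1, with $T_0=\sigma_0$. By (5), it is strict.

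*Case 2: there is no such $h$.* The branch is then hyperbolic, and $\tau=0$. We claim that nonzero elements $a_i\in\ker\sigma_{m_i}$ with distinct $m_i$ are linearly independent over $K$.

Otherwise take a shortest relation $a_1=\sum_{i>1}c_ia_i$ and apply $\sigma_0$. This gives $\delta c_i=(m_i-m_1)(D\lambda)c_i$. Then $h=c_2^{1/(m_1-m_2)}$ is a solution as in Case 1, a contradiction.

So $\ker\sigma_m\ne0$ for at most $rr'$ values of $m$, and Lemma 4.2 applies. ∎

**Corollary 5.2.** *If there are no characteristic integrals, every symmetry of order $m>m_0$ yields a formal symmetry of order $m$ with the same leading matrix.*

For $N=1$ and $n\ge2$, the $m$-th root of this series is the first order formal symmetry of [1, Theorem 4.18].

## 6. Conservation laws

The formal symmetries given by Theorem 5.1 may be nilpotent. To obtain conservation laws we pass to constituents.

**Theorem 6.1.** *Suppose that (1) has symmetries or cosymmetries of unbounded order. Then either it has a characteristic integral, or some constituent $\Phi$ of $f_*$ has, in a suitable basis, a canonical Lax pair*
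$$D_t(\Lambda)=[\Phi,\Lambda],\qquad \Lambda=\chi I+O(0),\qquad \chi=hD+\sum_{0<m<1}h_mD^m,\quad h\ne0. \tag{6}$$
*In the second case $\operatorname{res}\operatorname{tr}\Lambda^j$ is a conserved density for every rational $j$.*

*If there are no characteristic integrals and one symmetry of order greater than $\max(m_0,0)$ has an invertible leading matrix, then every constituent has a Lax pair (6).*

We begin with a lemma.

**Lemma 6.2.** *Suppose there are no characteristic integrals, and let $\Phi$ be a constituent of $f_*$ with $\operatorname{End}\Phi\ne\mathbb C$. Then $\Phi$ has a Lax pair (6).*

▶ *An element with unbounded powers.* Write $\Phi$ as a block. By Schur's lemma, $\operatorname{End}\Phi$ is a division algebra over $\mathbb C$. Take a non-scalar element $L$. Then $p(L)$ is invertible for every nonzero polynomial $p$.

Suppose the powers of $L$ have bounded order. By (5), formal symmetries of bounded order over a fixed $\Psi_q$ form a finite-dimensional space modulo those of negative order. Hence $\operatorname{ord}p(L)<0$ for some $p\ne0$, and the positive powers of $p(L)^{-1}$ have unbounded order. So we may assume that the powers of $L$ have unbounded order.

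*A scalar leading term.* Apply Proposition 3.5 to $L$, with $D_t$ replaced by zero. In the new basis, $L$ is a direct sum of blocks $L_i$ with distinct exponents. The off-diagonal parts of $D_tL=[\Phi,L]$ read $\Phi_{ij}L_j=L_i\Phi_{ij}$, so $\Phi_{ij}=0$ by Lemma 3.4. Since $\Phi$ is irreducible, $L$ is a single block.

Its exponent is nonzero, because its powers have unbounded order. Thus $L$ has a scalar leading term of positive order. Replace $L$ by a high power and repeat the argument. We obtain
$$L=\omega_1I+O(\mu-1),\qquad \mu=\operatorname{ord}\omega_1\ge1 .$$

*Roots.* Let $\mu=p/p'$ with positive integers $p,p'$. As the leading term is scalar, successive approximation gives a matrix $R=\omega_1^{1/p}I+O(1/p'-1)$ with $R^p=L$. Put $Z=T_{\Phi,\Phi}(R)$. By (2),
$$\sum_{i=0}^{p-1}R^iZR^{p-1-i}=0.$$
All the summands have the same leading term, so $Z=0$. Now $\Lambda=R^{p'}$ satisfies (6). ∎

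▶ *Proof of Theorem 6.1.* Assume there are no characteristic integrals. By Theorem 5.1, $\operatorname{Hom}(f_*,F')$ contains elements of unbounded order, for $F'=f_*$ or $F'=-f_*^\dagger$. So it is infinite-dimensional.

Its dimension is at most the sum of $\dim\operatorname{Hom}(\Phi,\Phi')$ over the constituents $\Phi$ of $f_*$ and $\Phi'$ of $F'$. Each of these spaces is zero or isomorphic to $\operatorname{End}\Phi$. Hence some $\operatorname{End}\Phi\ne\mathbb C$, and Lemma 6.2 applies.

The root argument of that lemma shows that all rational powers $\Lambda^j$ are formal symmetries. Therefore
$$D_t\operatorname{res}\operatorname{tr}\Lambda^j=\operatorname{res}\operatorname{tr}[\Phi,\Lambda^j].$$
The right side is a total derivative by Adler's formula [15], which also holds for fractional powers. Indeed, $\operatorname{res}[aD^m,bD^{m'}]$ vanishes unless $l=m+m'+1$ is a non-negative integer, and then it equals
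$$\binom ml\big(aD^l(b)-(-1)^l\,bD^l(a)\big)\in D(K).$$

For the last assertion, Corollary 5.2 gives an invertible $L\in\operatorname{End}f_*$ with $\operatorname{ord}L^{-1}<0$. Both $L$ and $L^{-1}$ preserve the socle filtration of $M_{f_*}$ and the isotypic components of its quotients. Every constituent $\Phi$ occurs in one of these components, which is a direct sum of copies of $\Phi$.

On that component the order of $L^{-l}$ tends to $-\infty$. If $\operatorname{End}\Phi$ were $\mathbb C$, then $L^{-1}$ would act there by an invertible constant matrix, and all its powers would have order zero. So $\operatorname{End}\Phi\ne\mathbb C$, and Lemma 6.2 applies. ∎

We now express the first canonical densities through the exponent. The difficulty is that $\Phi$ need not be a block in the basis in which (6) holds.

**Lemma 6.3.** *Let $\Phi$ in (6) have exponent $\omega$, and put $\tau=\tau(\omega)$. Then $D_t\chi-[\omega,\chi]=O(\tau)$.*

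▶ We work in the basis of (6). Put $\eta=\partial_\omega\chi$ and consider the operators
$$\mathcal Av=\nabla_\omega v,\qquad \mathcal Bv=\Lambda v-v\chi,\qquad R_av=va .$$
The operator $\mathcal B$ does not raise orders. Since $\Phi$ is a block in another basis, $\mathcal A^i$ raises orders by at most $i\tau+c$, with $c$ independent of $i$. Hence
$$(\operatorname{ad}\mathcal A)^l(\mathcal B^l)=\sum_i(-1)^i\binom li\mathcal A^{l-i}\mathcal B^l\mathcal A^i$$
raises orders by at most $l\tau+2c$.

On the other hand, $[\mathcal A,\mathcal B]=-R_\eta$ and $[\mathcal A,R_a]=R_{\partial_\omega a}$. Expand $(\operatorname{ad}\mathcal A)^l(\mathcal B^l)$ by the Leibniz rule. A term in which exactly $j$ of the factors $\mathcal B$ are differentiated raises orders by at most $j\operatorname{ord}\eta+(l-j)\tau$.

If $\operatorname{ord}\eta>\tau$, then the term $l!(-R_\eta)^l$ dominates all the others, and it raises orders by exactly $l\operatorname{ord}\eta$. For large $l$ this contradicts the first bound. ∎

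Write $\omega(k)$ for the commutative symbol of $\omega$. For a dispersive branch, solve the algebraic equation
$$\omega(k)=w^s\qquad\text{by a Puiseux series}\qquad k=\sum_{j\le1}\kappa_jw^j,\quad\kappa_1=\lambda^{-1/s}. \tag{7}$$
A different choice of roots multiplies the $\kappa_j$ by constants.

**Theorem 6.4.** *Let (1) be any system with symmetries or cosymmetries of unbounded order. Then at least one of its branches satisfies the corresponding condition below.*

* *Dispersive branch: every $\kappa_j$ with $j>\max(0,2-s)$ is a conserved density. In particular, $\lambda^{-1/s}$ is one.*
* *Hyperbolic branch: there is a nonzero $\rho\in K$ with $D_t\rho=D(\lambda\rho)$.*

*Under the assumptions of the last part of Theorem 6.1, every branch satisfies its condition.*

▶ If $J$ is a characteristic integral, take $\rho=DJ$. Otherwise consider the branch of a constituent with Lax pair (6).

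If it is hyperbolic, the coefficient of $D$ in Lemma 6.3 gives $D_th=\lambda Dh-hD\lambda$. So $\rho=1/h$ is a solution.

Let it be dispersive, and let $k(z)=\sum\tilde\kappa_jz^j$ be the series inverse to $z=\chi(k)$. For $j>0$, the series $\Lambda^{-j}$ has symbol $\chi(k)^{-j}I$ up to terms of order at most $-j-1$. If $r$ is the size of $\Phi$, a change of variable in the residue gives
$$\operatorname{res}\operatorname{tr}\Lambda^{-j}=r\operatorname{res}_k\chi(k)^{-j}=r\operatorname{res}_z z^{-j}k'(z)=rj\,\tilde\kappa_j .$$
So all $\tilde\kappa_j$ with $j>0$ are conserved densities.

Put $\nu=\max(1,s-1)$, so that $\nu<s$. The symbol of $[\omega,\chi]$ is $\omega_kD\chi-\chi_kD\omega$ up to terms of order $s-1$. By Lemma 6.3 this expression has order at most $\nu$. Differentiating at fixed $z$, we find
$$D\big(\omega(k(z))\big)=\frac{\chi_kD\omega-\omega_kD\chi}{\chi_k}=O(z^\nu).$$
Thus $\omega(k(z))=c(z)+O(z^\nu)$, where $c(z)$ has degree $s$ and constant coefficients.

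Solve $c(z)=w^s$ by a series $z(w)$ with constant coefficients. Then $k(z(w))$ satisfies the equation in (7) up to $O(w^\nu)$. It therefore differs from an exact solution by $O(w^{\nu-s+1})$, and $\nu-s+1=\max(0,2-s)$. Each $\kappa_j$ above this order is a constant linear combination of the $\tilde\kappa_i$ with $i\ge j$. ∎

## 7. Examples

**Example 7.1.** For any function $\varphi$, the system
$$u_t=u_3,\qquad v_t=v_3+\varphi(x,u,u_1,\dots)$$
has the symmetries $(0,u_m)$ for all $m$. Their linearizations are nilpotent, so the scalar proof cannot start. Both constituents equal $D^3$, and $\Lambda=D$.

The word "some" in Theorem 6.1 cannot be replaced by "every". As observed in [9], one may place an integrable equation next to an unrelated non-integrable one.

**Example 7.2.** Let $n\ge2$ and $\det(\partial f/\partial u_n)\ne0$, with arbitrary multiplicities and Jordan blocks. By Proposition 3.7, Theorem 5.1 holds with no further assumption. If there are symmetries or conservation laws of unbounded order, then $\lambda^{-1/n}$ is a conserved density for some eigenvalue $\lambda$ of the separant.

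**Example 7.3.** Consider
$$u_t=v,\qquad v_t=\varphi(x,u,\dots,u_n,v,\dots,v_l),$$
with $n\ge3$, $l\le n/2$ and $\varphi_{u_n}\ne0$. Proposition 3.7 applies with $s=n/2$ and $(d_1,d_2)=(0,n/2)$. The leading coefficients of the branches are the roots of
$$\lambda^2=\varphi_{v_{n/2}}\lambda+\varphi_{u_n},$$
where $\varphi_{v_{n/2}}=0$ for odd $n$. All the theorems above apply. This includes odd $n$ and the case of a double root, which are outside the class of [9].

**Example 7.4.** Consider the system with a Jordan block
$$u_t=u_2+v_2+\varphi,\qquad v_t=v_2+\psi ,$$
where $\varphi$ and $\psi$ depend on $x,u,v,u_1,v_1$, and $\beta^2=\partial\psi/\partial u_1\ne0$. The transformation $\operatorname{diag}(D^{-1/2},1)$ brings $f_*$ to
$$D^2I+\begin{pmatrix}0&1\\ \beta^2&0\end{pmatrix}D^{3/2}+O(1).$$
By Lemma 3.2 with $\omega=D^2$, the exponents are $D^2\pm\beta D^{3/2}$. Equation (7) gives $k=w\mp\frac12\beta w^{1/2}+\dots$. Hence symmetries or conservation laws of unbounded order can exist only if
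$$D_t\sqrt{\partial\psi/\partial u_1}\in D(K).$$

For instance, let $\varphi=0$ and $\psi=uu_1$. Then $D_t\sqrt u=(u_2+v_2)/(2\sqrt u)$. Its variational derivative with respect to $v$ is $D^2\big(1/(2\sqrt u)\big)\ne0$. So the symmetries and conservation laws of this system have bounded order.

## 8. Summary

The Ibragimov–Shabat theorem needs no assumption on the separant. In the absence of characteristic integrals, every symmetry or cosymmetry is within bounded order of an exact formal one. If their orders are unbounded, an irreducible constituent of the linearization has a canonical Lax pair. The necessary conditions of Theorem 6.4 hold for all systems (1).

Three limitations remain.

* We do not know whether Theorem 5.1 holds in the presence of characteristic integrals. Its proof then still applies to all blocks of $g_*$ except the diagonal blocks of the branches that have integrals.
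* Explicit dependence on $t$ is not treated.
* The proof gives no explicit value of $m_0$.

## Exercises

**1.** Show that the exponents of $u_t=v$, $v_t=u_2+\varphi(u)$ are $\pm D$. For $\varphi=e^u$, check that $(D_t+D)^2u-\frac12\big((D_t+D)u\big)^2$ is a characteristic integral.

**2.** Repeat Example 7.4 for $u_t=au_2+v_2+\varphi$, $v_t=av_2+\psi$ with $a=a(x,u,v)\ne0$. Obtain the densities $a^{-1/2}$ and $\beta a^{-5/4}$.
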